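# Exact multi-objective distributionally robust synthesis by output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract—**We determine which finite collections of distributionally robust, $H_2$ and $H_\infty$ specifications can be met by one causal output-feedback controller. For a single Wasserstein specification, Gramlich, Yan, Scherer and Ebenbauer [1] gave an exact linear matrix inequality (LMI) synthesis. We prove that several specifications can be met if and only if, for every weight vector, one linear time-invariant (LTI) problem is solvable for copies of the plant that are constrained to produce the same measurement. For correlated Wasserstein sets and for $H_\infty$ specifications, this problem is an LMI whose size is linear in the plant order. The resulting controller switches between finitely many LTI controllers and can outperform every LTI controller by an unbounded factor. In particular, up to any tolerance, one controller is optimal for the nominal noise and within a factor 4 of the distributionally robust optimum for all radii in a given range. The factor 4 is sharp.

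**Index Terms—**distributionally robust control, multi-objective control, linear matrix inequalities, approachability

## I. Introduction and problem statement

Distributionally robust control (DRC) optimizes a controller against the worst disturbance law in an ambiguity set. A design rarely has only one such goal. The radius of the set is uncertain, nominal performance also matters, and different outputs must be protected from different disturbances. With several specifications, the usual LMI synthesis becomes conservative, and the best LTI controller may have infinite order. This article shows that the multi-objective problem has an exact solution once all causal controllers are admitted.

We consider a plant with $m$ performance channels. In *scenario* $j\in\{1,\dots,m\}$ it reads

$$
\begin{pmatrix}x(t+1)\\ z(t)\\ y(t)\end{pmatrix}=
\begin{pmatrix}A&B_j&B_u\\ C_j&D_j&D_{ju}\\ C_y&D_{yj}&0\end{pmatrix}
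\begin{pmatrix}x(t)\\ w(t)\\ u(t)\end{pmatrix},\qquad x(t)\in\mathbb R^{n_x}. \tag{1}
$$

The controller is not told $j$. We make the standard assumptions that $(A,B_u)$ is stabilizable, that $(A,C_y)$ is detectable, and that $\begin{pmatrix}A-\zeta I&B_j\\ C_y&D_{yj}\end{pmatrix}$ has full row rank for all $j$ and all $|\zeta|=1$.

A *causal controller* $\kappa$ is a sequence of Borel maps $u(t)=\kappa_t(y(0),\dots,y(t))$. Write $\|s\|_T^2=\sum_{t<T}|s(t)|^2$. The controller is *admissible* if there is a constant $c$ such that
$$\|x\|_T+\|u\|_T\le c\,(|x(0)|+\|w\|_T)$$
in every scenario and for all $T$, $x(0)$ and $w$. Its cost in scenario $j$ is

$$
J_j(\kappa,w)=\sup_{x(0)}\ \limsup_{T\to\infty}\frac1T\,\mathbb E\|z\|_T^2 .
$$

The supremum runs over square-integrable initial states, possibly correlated with $w$. It has no effect for stabilizing LTI controllers.

A *spectrum* is a positive semidefinite matrix measure $\Phi$ on the unit circle whose Fourier coefficients $R_k(\Phi)$ are real. We use the norm
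$$\|\Phi\|=\sum_{k\ge0}(1+k)^{-2}|R_k(\Phi)|.$$
On bounded sets of spectra it induces the weak\* topology, so closed bounded sets of spectra are compact. The *periodogram* $\hat\Phi_{t,L}$ of $w$ on the window $[t,t+L)$ is the spectrum with $R_k=\frac1L\sum_{s=t}^{t+L-1-k}w(s+k)w(s)^\top$.

Let $\mathcal F$ be a nonempty compact convex set of spectra and let $\delta\ge0$. The ambiguity set $\mathscr W(\mathcal F,\delta)$ consists of all processes with

$$
\sup_t\mathbb E|w(t)|^2<\infty,\qquad \limsup_{L\to\infty}\ \sup_t\ \mathbb E\operatorname{dist}(\hat\Phi_{t,L},\mathcal F)\le\delta .
$$

No stationarity is required. By the ergodic theorem, this set contains every stationary ergodic process whose spectrum is within distance $\delta$ of $\mathcal F$.

The laws in the 2-Wasserstein ball of radius $\gamma$ around $\mathcal N(0,\Sigma_{\rm nom})$ have exactly the second moment matrices [21]

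$$
\mathcal M(\gamma)=\Big\{\Sigma:\ \begin{pmatrix}\Sigma&U\\U^\top&\Sigma_{\rm nom}\end{pmatrix}\succeq0,\ \operatorname{tr}(\Sigma+\Sigma_{\rm nom}-2U)\le\gamma^2\text{ for some }U\Big\}.
$$

Our main examples are the following two.

1. The set $\mathcal F_{\rm cor}(\gamma)=\{\Phi:R_0\in\mathcal M(\gamma)\}$ covers all stationary ergodic processes with marginals in the ball. For $\Sigma_{\rm nom}=0$ and $\gamma=1$ it covers all signals with $|w(t)|\le1$ and gives an $H_\infty$ specification.
2. The set $\mathcal F_{\rm ind}(\gamma)=\{\Phi:R_0\in\mathcal M(\gamma),\ R_k=0\text{ for }k\ge1\}$ covers all independent zero-mean sequences with marginals in the ball and uniformly integrable $|w(t)|^2$. This follows from the weak law of large numbers. For $\gamma=0$ it gives an $H_2$ specification.

For LTI controllers, these sets give the same worst-case costs as the two ambiguity sets in [1].

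**Problem.** Given sets $\mathcal F_j$ and levels $\beta_j$, decide whether there are an admissible $\kappa$ and a $\delta>0$ such that

$$
J_j(\kappa,w)\le\beta_j-\delta\qquad\text{for all } w\in\mathscr W(\mathcal F_j,\delta),\quad j=1,\dots,m. \tag{2}
$$

In that case we call the specifications *achievable*. The margin $\delta$ plays the role of strictness in an LMI.

## II. Related work

Most results in linear quadratic DRC concern one ambiguity set. The LMIs of [1] treat per-step Wasserstein constraints. Linear or affine policies are known to be optimal for uncorrelated noise [2] and for a Wasserstein ball over a finite trajectory [3]. The infinite-horizon version of the latter problem has a non-rational optimal controller [4]. The loss of a robust design relative to an oracle is bounded in terms of the radius in [5]. In all these works the radius is fixed before the design.

Multi-objective synthesis has mainly been studied for LTI controllers. A common Lyapunov matrix gives LMIs of plant size that are only sufficient [6]. Expansions of the Youla parameter converge, but at the price of growing dimension [7], [8]. The two-disk problem has an infinite-dimensional duality theory [9], and optimal mixed $H_2/H_\infty$ controllers are non-rational when the constraint is active [10], [11].

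Nonlinear controllers do not improve a single $H_\infty$ objective [12], but they are known to help with several objectives. Hassibi and Kailath [13] showed that optimal finite-horizon mixed $H_2/H_\infty$ filters are nonlinear. Universal prediction [14] and online control [15] compete with the best linear policy in hindsight. These last two works use one loss that can be evaluated from the measurements. In (1), the losses differ between scenarios and are not observed.

We borrow three ideas. The switching rule is Blackwell's approachability strategy [16], and scoring the worst outcome consistent with an observation comes from games with partial monitoring [17], [18]. The convexification with a dynamic input weight follows Scherer [19]. The factor in Theorem 4 is related to the factor two for interpolatory algorithms in optimal recovery [20].

## III. Contributions

We obtain four results.

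1. Theorem 1 gives a necessary and sufficient condition for (2) over all causal controllers. It involves only single-objective LTI problems.
2. Theorem 2 turns each of these problems into one LMI. No expansion of the Youla parameter is needed for correlated Wasserstein sets or $H_\infty$ specifications.
3. Theorem 3 solves the multi-objective $H_\infty$ problem for arbitrary signals and all horizons, with a bias term proportional to the squared peak of the disturbance. The bias cannot be removed.
4. Theorem 4 shows that not knowing the Wasserstein radius costs at most a factor 4, and that this constant is sharp. No constant factor is possible with LTI controllers.

## IV. Preliminaries

Let $\mathcal Q$ be the set of stable, proper, real rational $n_u\times n_y$ matrices. For a transfer matrix $M$, put $\|M\|_\Phi^2=\int\operatorname{tr}(M\,d\Phi\,M^*)$. The letter $c$ denotes constants that do not depend on signals or on time.

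A rational $M$ without poles on the unit circle acts on $\ell_2(\mathbb Z)$ through an exponentially decaying kernel. Hence the linear maps $\Phi\mapsto M\Phi M^*$ and $\Phi\mapsto\|M\|_\Phi^2$ are Lipschitz for $\|\cdot\|$.

Choose $F_0,L_0$ such that $A+B_uF_0$ and $A+L_0C_y$ are stable, and set

$$
\hat x(t+1)=A\hat x(t)+B_uu(t)-L_0\eta(t),\quad \hat x(0)=0,\quad \eta=y-C_y\hat x,\quad u=F_0\hat x+v .
$$

Causal maps $y\mapsto u$ correspond one-to-one to causal maps $\eta\mapsto v$. Stabilizing LTI controllers correspond to $v=Q\eta$ with $Q\in\mathcal Q$. In scenario $j$,

$$
z=G_jw+H_jv,\qquad \eta=N_jw, \tag{3}
$$

up to exponentially decaying terms that are linear in $x(0)$. Here $G_j,H_j,N_j$ are stable, and $\eta$ does not depend on $v$. By the rank assumption, $N_j^+=N_j^*(N_jN_j^*)^{-1}$ has no poles on the unit circle. The cost of an LTI controller is

$$
h_j(Q,\Phi)=\|G_j+H_jQN_j\|_\Phi^2 ,
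$$

which is convex in $Q$ and linear in $\Phi$.

**Definition 1.** Spectra $\Phi_j$, $j\in\mathcal S$, are *compatible* if $\Psi=N_j\Phi_jN_j^*$ is the same for all $j\in\mathcal S$.

We use three standard results.

- *Minimax theorem* [22]. Let $f$ be convex and continuous in a variable from a convex set, and concave and continuous in a variable from a compact convex set. Then $\inf\max f=\max\inf f$.
- *KYP lemma* [23]. Let $\mathcal A$ be stable and let $s$ be a quadratic form. Then $s((\zeta I-\mathcal A)^{-1}\mathcal B\xi,\xi)<0$ for all $|\zeta|=1$ and $\xi\ne0$ if and only if some quadratic form $\mathcal V$ satisfies $\mathcal V(\mathcal A\chi+\mathcal B\xi)-\mathcal V(\chi)+s(\chi,\xi)<0$ for all $(\chi,\xi)\ne0$.
- *Elimination lemma* [24]. Let $f(a,d)=|U_1a+U_2d|^2-a^\top U_3a$. Some matrix $\Theta$ satisfies $f(a,\Theta Ca)<0$ for all $a\neq0$ if and only if $f(a,0)<0$ for all nonzero $a\in\ker C$ and $\min_df(a,d)<0$ for all $a\ne0$.

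## V. Multi-objective performance analysis

A *weight* is a vector $\mu\ge0$ with $\sum_j\mu_j=1$. We relate (2) to two conditions on LTI controllers.

**(P)** For every nonempty $\mathcal S\subseteq\{1,\dots,m\}$ and all compatible $\Phi_j\in\mathcal F_j$, $j\in\mathcal S$, there is a $Q\in\mathcal Q$ with $h_j(Q,\Phi_j)<\beta_j$ for all $j\in\mathcal S$.

**(W)** For every weight $\mu$, with support $\mathcal S$, there is a $Q\in\mathcal Q$ with

$$
\sum_{j\in\mathcal S}\mu_j\big(h_j(Q,\Phi_j)-\beta_j\big)<0\quad\text{for all compatible }\Phi_j\in\mathcal F_j,\ j\in\mathcal S. \tag{4}
$$

Condition (W) differs from ordinary scalarization in two ways. The controller may depend on $\mu$, and the disturbances must look the same at the measured output.

The first proposition says that an admissible controller cannot beat the best LTI controller on Gaussian disturbances that it cannot tell apart.

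**Proposition 1.** Let $\kappa$ be admissible, let $\Phi_j$, $j\in\mathcal S$, be compatible, and let $\delta>0$.

1. If the $w_j$ are stationary zero-mean Gaussian processes with spectra $\Phi_j$, then some $Q\in\mathcal Q$ satisfies
$$h_j(Q,\Phi_j)\le J_j(\kappa,w_j)+\delta\qquad\text{for all }j\in\mathcal S. \tag{5}$$
2. There are stationary *ergodic* Gaussian processes $w_j$, with spectra within distance $\delta$ of $\Phi_j$, and a $Q\in\mathcal Q$ such that (5) holds.

The proof is given in the Appendix. The second proposition constructs the controller.

**Proposition 2.** If (W) holds, then (2) is met by a controller with finitely many real states that switches between finitely many elements of $\mathcal Q$.

*Proof.* **Step 1: Scores that can be computed from the measurements.**

Fix a weight $\mu$ and a $Q$ satisfying (4). For $r\in\mathbb N$, let $\|\cdot\|_r$ be the seminorm obtained by restricting the sum in $\|\cdot\|$ to $k\le r$. For all $j=1,\dots,m$ and all spectra $\Psi$, define

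$$
g_j(\Psi)=\max\Big\{-r,\ \max_{\Phi\in\mathcal F_j}\big[h_j(Q,\Phi)-\beta_j-r\|N_j\Phi N_j^*-\Psi\|_r\big]\Big\}. \tag{6}
$$

We claim that $\sup_\Psi\mu^\top g(\Psi)<0$ for some $r$. Otherwise, for each $r$ there is a $\Psi_r$ with $\mu^\top g(\Psi_r)\ge-1/r$. The $g_j$ are bounded above uniformly in $r$, so $g_j(\Psi_r)$ is bounded below for $j\in\mathcal S$. For large $r$, the inner maximizers $\Phi_{j,r}$ therefore satisfy
$$\|N_j\Phi_{j,r}N_j^*-\Psi_r\|_r=O(1/r),\qquad \sum_{j\in\mathcal S}\mu_j(h_j(Q,\Phi_{j,r})-\beta_j)\ge-1/r.$$
A subsequence converges to a compatible tuple that violates (4). This proves the claim.

For such an $r$, the function $g$ is bounded. The inequality thus persists, with a margin, for all weights near $\mu$. By compactness of the simplex, there are finitely many pairs $(Q^i,g^i)$ and a $\delta_0>0$ with the following property: for each $q\in\mathbb R_+^m$, some index $i$ satisfies

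$$
q^\top\big(g^i(\Psi)+\delta_0\mathbf 1\big)\le0\qquad\text{for all }\Psi. \tag{7}
$$

**Step 2: The controller.**

Divide time into consecutive blocks $I_n=[t_n,t_{n+1})$ of length $n=1,2,\dots$, and put $q_1=0$. Let $i_n$ be the first index satisfying (7) for $q=q_n$. On $I_n$ apply $v=Q^{i_n}\eta_n$, where $\eta_n$ equals $\eta$ on $I_n$ and vanishes elsewhere. At the end of the block, let $\hat\Psi_n$ be the periodogram of $\eta$ on $I_n$ and set

$$
q_{n+1}=\big(q_n+n\,(g^{i_n}(\hat\Psi_n)+\delta_0\mathbf 1)\big)_+ ,
$$

where the positive part is taken entrywise. Only finitely many empirical autocovariances enter (6), so finitely many states suffice. The controller is admissible because $\|v\|_T\le\max_i\|Q^i\|_\infty\|\eta\|_T$.

By (7), $|q_{n+1}|^2\le|q_n|^2+cn^2$. Hence, for every $j$ and every signal,

$$
\sum_{k\le n}k\,\big(g_j^{i_k}(\hat\Psi_k)+\delta_0\big)\le q_{n+1,j}\le c\,n^{3/2}. \tag{8}
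$$

**Step 3: The scores bound the true cost.**

Consider scenario $j$ with $w\in\mathscr W(\mathcal F_j,\delta)$. Let $w_n$ and $z_n$ be the restrictions of $w$ and $z$ to $I_n$, and let $\hat\Phi_n$ be the periodogram of $w$ on $I_n$. Choose $\rho<1$ larger than the spectral radii of all filters involved, and put
$$b(t)=\rho^t|x(0)|+\sum_{s<t}\rho^{t-s}|w(s)|.$$
All filter states at time $t$ are bounded by $c\,b(t)$. Thus, in $\ell_2$,

$$
\|\eta_n-N_jw_n\|+\|z_n-(G_j+H_jQ^{i_n}N_j)w_n\|\le c\,\big(b(t_n)+b(t_{n+1})\big).
$$

Since $\mathbb E\,b(t)^2$ is bounded and $\mathbb E\|w_n\|^2=O(n)$, the Cauchy–Schwarz inequality gives

$$
\mathbb E\Big|\tfrac1n\|z_n\|^2-h_j(Q^{i_n},\hat\Phi_n)\Big|+\mathbb E\big\|\hat\Psi_n-N_j\hat\Phi_nN_j^*\big\|=O(n^{-1/2}).
$$

Insert into (6) a point of $\mathcal F_j$ nearest to $\hat\Phi_n$. The Lipschitz bounds of Section IV then yield

$$
\tfrac1n\mathbb E\|z_n\|^2\le\beta_j+\mathbb E\,g_j^{i_n}(\hat\Psi_n)+c\,\mathbb E\operatorname{dist}(\hat\Phi_n,\mathcal F_j)+O(n^{-1/2}).
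$$

Multiply by $n$, sum, and use (8) together with $t_{n+1}=n(n+1)/2$. This gives $J_j(\kappa,w)\le\beta_j-\delta_0+c\delta$, which implies (2) for small $\delta$. ∎

The two propositions together characterize achievability.

**Theorem 1.** The following are equivalent: the specifications are achievable; (P) holds; (W) holds.

*Proof.* Suppose that (2) holds, and take compatible $\Phi_j\in\mathcal F_j$. Apply part 2 of Proposition 1 with $\delta/2$. The resulting processes lie in $\mathscr W(\mathcal F_j,\delta)$, so $h_j(Q,\Phi_j)\le\beta_j-\delta/2$. Hence (P) holds.

Suppose that (P) holds, and fix $\mu$. The compatible tuples in $\prod_{j\in\mathcal S}\mathcal F_j$ form a compact convex set. If it is empty, (4) is vacuous. Otherwise, the infimum over $Q$ of the sum in (4) is negative at each tuple. This infimum is upper semicontinuous, so its maximum is negative. The minimax theorem gives (4).

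Finally, (W) implies achievability by Proposition 2. ∎

## VI. Multi-objective synthesis

We now reduce (4) to an LMI. For a lag $l\ge0$, let $Z_l=\operatorname{col}(I,\zeta^{-1}I,\dots,\zeta^{-l}I)$ and $\Sigma_l(\Phi)=\int Z_l\,d\Phi\,Z_l^*$. Assume that

$$
\mathcal F_j=\{\Phi:\Sigma_l(\Phi)\in\mathcal M_j\}
$$

with compact convex sets $\mathcal M_j$, and put $\sigma_j(\Pi)=\max_{\Sigma\in\mathcal M_j}\operatorname{tr}\Pi\Sigma$.

The set $\mathcal F_{\rm cor}(\gamma)$ has $l=0$. By semidefinite duality, its support function is

$$
\sigma(\Pi)=\inf\Big\{\lambda\gamma^2+\operatorname{tr}\Lambda\Sigma_{\rm nom}:\ \lambda\ge0,\ \begin{pmatrix}\Pi-\lambda I&\lambda I\\ \lambda I&-\lambda I-\Lambda\end{pmatrix}\prec0\Big\}. \tag{9}
$$

Lags $l>0$ allow additional autocorrelation constraints, as in the appendix of [1]. For the rest of this section, fix a weight $\mu$ with support $\mathcal S$.

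**Proposition 3.** A given $Q\in\mathcal Q$ satisfies (4) if and only if there are symmetric matrices $\Pi_j$ such that

$$
\sum_{j\in\mathcal S}\sigma_j(\Pi_j)<\mu^\top\beta, \tag{10}
$$

$$
\sum_{j\in\mathcal S}\mu_j|(G_j+H_jQN_j)w_j|^2<\sum_{j\in\mathcal S}(Z_lw_j)^*\Pi_j(Z_lw_j). \tag{11}
$$

Here (11) is required at all $|\zeta|=1$ and for all nonzero complex tuples $(w_j)$ whose images $N_j(\zeta)w_j$ coincide.

*Proof.* Assume (10) and (11), and let $\Phi_j\in\mathcal F_j$ be compatible. Take densities with respect to a common scalar measure. At almost every frequency, there are complex Gaussian vectors $w_j$ that have these densities as covariances and have equal images $N_jw_j$. To obtain them, draw the common image first and then each $w_j$ conditionally on it. Taking expectations in (11) and integrating gives $\sum\mu_jh_j\le\sum\sigma_j(\Pi_j)$. Hence (4) holds.

Conversely, consider the finite-dimensional convex cone

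$$
\Big\{\big((\Sigma_l(\Phi_j))_j,\ s\big):\ (\Phi_j)\text{ compatible},\ s\le\sum\mu_jh_j(Q,\Phi_j)\Big\}.
$$

It is closed by weak\* compactness. By (4), it is disjoint from the compact convex set $\prod_{j\in\mathcal S}\mathcal M_j\times\{\mu^\top\beta\}$. Strict separation yields $\alpha\ge0$ and matrices $\Pi_j$ with

$$
\sum\sigma_j(\Pi_j)<\alpha\,\mu^\top\beta,\qquad \alpha\sum\mu_jh_j(Q,\Phi_j)\le\sum\operatorname{tr}\Pi_j\Sigma_l(\Phi_j)
$$

for all compatible tuples. Since $h_j(Q,\Phi)\le c\operatorname{tr}\Sigma_l(\Phi)$, we may replace $(\alpha,\Pi_j)$ by $(\alpha+\epsilon,\Pi_j+(c+1)\epsilon I)$ for small $\epsilon>0$. Then $\alpha>0$, and the second inequality is strict for nonzero tuples. Normalize to $\alpha=1$. Testing with spectra that have the atom $w_jw_j^*$ at $\zeta$ and its conjugate at $\bar\zeta$ gives (11). ∎

Next we parametrize the tuples in (11). Fix $i\in\mathcal S$. The rational map $(w_j)\mapsto(N_jw_j-N_iw_i)_{j\ne i}$ has full row rank on the unit circle. Let $(\Upsilon_j)_{j\in\mathcal S}$ be a minimal polynomial basis of its kernel in the variable $\zeta^{-1}$. This basis has full column rank on the circle, and its McMillan degree is at most that of the map, which is $O(mn_x)$ [25]. The tuples in (11) are then exactly $w_j=\Upsilon_j\xi$ with $\xi\ne0$.

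Take a stable realization

$$
x^+=\tilde Ax+\tilde B_1\xi+\tilde B_2v,\qquad z=\tilde C_1x+\tilde D_{11}\xi+\tilde D_{12}v,\qquad \eta=\tilde C_2x+\tilde D_{21}\xi
$$

of $z=\operatorname{col}_j\sqrt{\mu_j}\,(G_j\Upsilon_j\xi+H_jv)$ and $\eta=N_i\Upsilon_i\xi$. Also take a stable filter $\psi^+=A_\psi\psi+B_\psi\xi$ with $Z_l\Upsilon_j\xi=C_{\psi j}\operatorname{col}(\psi,\xi)$. The two state dimensions are $O(mn_x+l\sum_jn_{w_j})$. Put

$$
\Omega=\sum_{j\in\mathcal S}C_{\psi j}^\top\Pi_jC_{\psi j},\qquad E_\psi=(A_\psi\ \ B_\psi),\qquad E=\begin{pmatrix}\tilde A&0&\tilde B_1\\0&A_\psi&B_\psi\end{pmatrix},\qquad E_z=(\tilde C_1\ \ 0\ \ \tilde D_{11}).
$$

Let the columns of $\Gamma$ be a basis of $\ker(\tilde C_2\ \ 0\ \ \tilde D_{21})$.

**Theorem 2 (LMI synthesis).** Some $Q\in\mathcal Q$ satisfies (4) if and only if there are symmetric matrices $\Pi_j,X,Y,K$ and matrices $V,M,F$ that satisfy (10) and

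$$
\Gamma^\top\big(E^\top XE-\operatorname{diag}(X,0)+E_z^\top E_z-\operatorname{diag}(0,\Omega)\big)\Gamma\prec0, \tag{12}
$$

$$
\begin{pmatrix}
Y&\bullet&\bullet&\bullet\\
0&\Omega+\operatorname{diag}(K,0)-E_\psi^\top KE_\psi&\bullet&\bullet\\
\tilde AY+\tilde B_2M&(\tilde AV-VA_\psi\ \ \ \tilde B_1-VB_\psi)+\tilde B_2F&Y&\bullet\\
\tilde C_1Y+\tilde D_{12}M&(\tilde C_1V\ \ \ \tilde D_{11})+\tilde D_{12}F&0&I
\end{pmatrix}\succ0, \tag{13}
$$

$$
\begin{pmatrix}X-\operatorname{diag}(0,K)&\bullet\\ (I\ \ {-V})&Y\end{pmatrix}\succ0 . \tag{14}
$$

The blocks $\bullet$ follow by symmetry. Consequently, the specifications are achievable if and only if (10) and (12)–(14) are feasible for every weight $\mu$.

*Proof.* By Proposition 3 and Theorem 1, it suffices to show, for fixed $\Pi_j$, that (11) is solvable for $Q$ exactly when (12)–(14) are feasible. Write $X[a]=a^\top Xa$ and $s=(x,\psi)$, and let

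$$
P[s]=Y^{-1}[x-V\psi]+K[\psi].
$$

By Schur complements, (14) states that $Y\succ0$ and $X\succ P$. Likewise, (13) states that

$$
P[s^+]-P[s]+|z|^2-\Omega[\psi,\xi]<0\quad\text{for all }(s,\xi)\ne0 \tag{15}
$$

under the feedback $v=MY^{-1}(x-V\psi)+F\operatorname{col}(\psi,\xi)$. This formula represents every linear function of $(s,\xi)$.

**Step 1: Necessity.** Let $Q$ satisfy (11), and let $x_c$ be the state of a stable realization of $Q$. The KYP lemma gives a quadratic form $\mathcal V$ with

$$
\mathcal V(s^+,x_c^+)-\mathcal V(s,x_c)+|z|^2-\Omega[\psi,\xi]<0\quad\text{for all }(s,x_c,\xi)\ne0. \tag{16}
$$

For $\psi=0$ and $\xi=0$ this is a Lyapunov inequality for the stable closed loop. Hence $\mathcal V$ is positive definite in $(x,x_c)$.

Put $X[s]=\mathcal V(s,0)$ and $P[s]=\min_{x_c}\mathcal V(s,x_c)$. Then $X\succeq P$. The $x$-block of $P$ is positive definite, so $P$ has the form above. Setting $x_c=0$ and $\eta=0$ in (16) gives (12). Choosing the minimizing $x_c$ in (16) gives (15) with a linear feedback. Adding a small multiple of $I$ to $X$ gives (14).

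**Step 2: Sufficiency.** Let $x_c$ have the dimension of $s$, and define
$$\mathcal V(s,x_c)=P[s]+(X-P)[s-x_c].$$
Regard the left side of (16) as a function of $a=(s,x_c,\xi)$ and $d=(v,x_c^+)$. It has the form required by the elimination lemma, because $K[\psi^+]$ does not depend on $d$.

By (12), it is negative for $a\neq0$ when $x_c=0$, $\eta=0$ and $d=0$. By (15) and $X\succ P$, it is negative for every $a\ne0$ when $v$ is the feedback above and $x_c^+=s^+$. Thus (16) holds with $d$ a linear function of $(x_c,\eta)$. This function defines a controller $Q$.

For $\psi=0$ the form $\mathcal V$ is positive definite, so (16) shows that the closed loop is stable. The transfer matrix from $v$ to $\eta$ is zero, so $Q$ is stable. The KYP lemma now gives (11). ∎

For Wasserstein sets, (9) makes (10) an LMI as well. One infeasible weight proves that no admissible controller satisfies (2). If all weights are feasible, finitely many of them furnish the controller of Proposition 2. For $m=2$ the test is a search over one scalar.

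**Remark 1.** Any compact convex $\mathcal F_j$, including $\mathcal F_{\rm ind}(\gamma)$, is contained in the set $\{\Phi:\Sigma_l(\Phi)\in\Sigma_l(\mathcal F_j)\}$. All elements of that set lie within distance $c/l$ of $\mathcal F_j$. Because of the margin in (2), the specifications are therefore achievable if and only if the test of Theorem 2 succeeds for these sets at some finite $l$. We have no a priori bound on $l$ in this case.

## VII. Relation to multi-objective $H_\infty$ synthesis

For gain specifications, the same LMIs give a guarantee for all signals and all horizons.

**Theorem 3.** The following are equivalent.

1. There are an admissible $\kappa$ and constants $\epsilon,c>0$ such that, in every scenario and for all $T$, $w$ and $x(0)$,
$$\|z\|_T^2\le(1-\epsilon)\|w\|_T^2+c\Big(|x(0)|^2+\max_{t<T}|w(t)|^2\Big). \tag{17}$$
2. For every weight $\mu$, the LMIs (12)–(14) are feasible with $l=0$ and $\Pi_j=\mu_jI$.

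For an LTI controller, (17) says exactly that all $m$ closed-loop $H_\infty$ norms are below one. By the proof of Theorem 2, statement 2 says that (11) with $l=0$ and $\Pi_j=\mu_jI$ is solvable for each $\mu$.

*Proof.* **Step 1: Statement 1 implies statement 2.**

Every stationary square-integrable $w$ satisfies $\mathbb E\max_{t<T}|w(t)|^2=o(T)$. Thus (17) gives $J_j(\kappa,w)\le(1-\epsilon)\mathbb E|w(0)|^2$.

Fix $\mu$, and consider the compact convex set of compatible tuples with $\sum_{j\in\mathcal S}\operatorname{tr}R_0(\Phi_j)=1$. By Proposition 1, each such tuple satisfies

$$
\inf_Q\sum_{j\in\mathcal S}\mu_j\big(h_j(Q,\Phi_j)-\operatorname{tr}R_0(\Phi_j)\big)\le-\epsilon\min_{j\in\mathcal S}\mu_j .
$$

The minimax theorem gives one $Q$ for which the sum is negative at all these tuples. Testing with atoms gives (11).

**Step 2: A computable bound on the energy balance.**

Now assume statement 2. The weight concentrated at $j$ shows that $G_j$ has gain below one on $\ker N_j(\zeta)$, uniformly on the circle. For small $\epsilon\ge0$ and $\eta,v\in\ell_2(\mathbb Z)$, define

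$$
\mathcal D_j(\eta,v)=\max\big\{\|G_jw+H_jv\|^2-(1-\epsilon)\|w\|^2:\ w\in\ell_2(\mathbb Z),\ N_jw=\eta\big\}.
$$

Maximizing at each frequency shows that $\mathcal D_j$ is the shift-invariant quadratic form with symbol

$$
(G_jN_j^+\ \ H_j)^*\Big(I-\tfrac{1}{1-\epsilon}G_j(I-N_j^+N_j)G_j^*\Big)^{-1}(G_jN_j^+\ \ H_j)-(1-\epsilon)\operatorname{diag}\big((N_jN_j^*)^{-1},0\big).
$$

This symbol is rational, has no poles on the circle, and is continuous in $\epsilon$.

For $\epsilon=0$, inequality (11) says that the symbol of $\eta\mapsto\sum_j\mu_j\mathcal D_j(\eta,Q\eta)$ is negative definite. This persists for nearby $(\mu,\epsilon)$. By compactness, there are $\epsilon,\delta>0$ and finitely many $Q^i$ such that each $q\in\mathbb R_+^m$ has an index $i$ with

$$
\sum_jq_j\,\mathcal D_j(\eta,Q^i\eta)\le-\delta|q|_1\|\eta\|^2\qquad\text{for all }\eta. \tag{18}
$$

**Step 3: The controller.**

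We proceed as in Proposition 2, with (18) in place of (7) and with different blocks. Fix $\vartheta\ge1$. A block ends as soon as the energy of $\eta$ in it is positive and at least $\vartheta$ times the largest value of $|\eta(t)|^2$ seen since time zero.

Let $e_n$ be the energy of block $n$, and let $p_n$ be the running maximum of $|\eta|$ at its end. Then $\vartheta p_n^2\le e_n\le(\vartheta+1)p_n^2$. Write $s^{[T]}$ for the restriction of a signal to $[0,T)$, and update

$$
d_{n,j}=\mathcal D_j\big(\eta^{[t_{n+1}]},v^{[t_{n+1}]}\big)-\mathcal D_j\big(\eta^{[t_n]},v^{[t_n]}\big),\qquad q_{n+1}=(q_n+d_n)_+ .
$$

Up to the end of block $n$, both $\eta$ and $v$ are bounded by $cp_n$. All kernels decay exponentially. Hence the cross terms with earlier blocks and the omitted tail of $Q^{i_n}\eta_n$ contribute at most $cp_n^2$, with $c$ independent of $\vartheta$. That is,

$$
|d_{n,j}-\mathcal D_j(\eta_n,Q^{i_n}\eta_n)|\le cp_n^2\le c\,e_n/\vartheta .
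$$

For large $\vartheta$, (18) gives $q_n^\top d_n\le-\frac\delta2|q_n|_1e_n$. Also $|d_n|\le ce_n$. Therefore

$$
|q_{n+1}|^2\le|q_n|^2-\delta|q_n|e_n+c^2e_n^2 .
$$

So either $|q_{n+1}|\le|q_n|$ or $|q_{n+1}|\le(c^2/\delta+c)e_n$. By induction, $|q_{n+1}|$ is at most a constant times $p_n^2$.

**Step 4: The gain bound.**

In scenario $j$, put $p=|x(0)|+\max_{t<T}|w(t)|$. Then $|\eta(t)|\le cp$ for $t<T$. The increments $d_{n,j}$ of the completed blocks sum to at most the current entry $q_{n,j}$. The unfinished block adds at most $cp^2$. Hence $\mathcal D_j(\eta^{[T]},v^{[T]})\le cp^2$.

The signal $w'=w^{[T]}+N_j^+(\eta^{[T]}-N_jw^{[T]})$ satisfies $N_jw'=\eta^{[T]}$ and $\|w'-w^{[T]}\|\le cp$. By (3) and the definition of $\mathcal D_j$,

$$
\|z\|_T\le\|G_jw'+H_jv^{[T]}\|+cp\le\big((1-\epsilon)(\|w\|_T+cp)^2+cp^2\big)^{1/2}+cp .
$$

Young's inequality gives (17) with $\epsilon/2$. Admissibility follows as in Proposition 2. ∎

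**Remark 2.** Let $l=0$. Theorem 2 lets the multipliers depend on $\mu$. Suppose instead that there are fixed $\Pi_j\succ0$ with $\sigma_j(\Pi_j)<\beta_j$ such that (12)–(14) are feasible with multipliers $\mu_j\Pi_j$ for every $\mu$. Apply Theorem 3 to the inputs $\Pi_j^{1/2}w$. This gives $J_j(\kappa,w)<\beta_j$ for every process with $\mathbb E\,w(t)w(t)^\top\in\mathcal M_j$ at all times and uniformly integrable $|w(t)|^2$. The guarantee covers all uniformly integrable members of the correlated set of [1], without ergodicity.

## VIII. Synthesis for an unknown radius

Let all channels coincide, and drop the channel index. The best worst-case cost of an LTI controller designed for $\mathcal F_j$ is

$$
v_j=\inf_{Q\in\mathcal Q}\max_{\Phi\in\mathcal F_j}h(Q,\Phi).
$$

By Theorem 1, no level below $v_j$ is achievable, even for that set alone.

**Theorem 4.** Let $\mathcal F_1\subseteq\dots\subseteq\mathcal F_m$ and $\epsilon>0$. Then the levels

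$$
\beta_1=v_1+\epsilon,\qquad \beta_j=4v_j+\epsilon\quad(j\ge2)
$$

are achievable. No constant below 4 works for all plants, even for two Wasserstein balls and with any fixed factor allowed in $\beta_1$. No finite factors work for all plants if the controller must be LTI.

*Proof.* We verify (P). Let $\Phi_j\in\mathcal F_j$, $j\in\mathcal S$, be compatible with common image $\Psi$. Put $i=\min\mathcal S$ and fix $\delta>0$. Choose $Q_j$ with $\max_{\Phi\in\mathcal F_j}h(Q_j,\Phi)\le v_j+\delta$.

Let $T_0$ be the element of least norm in the closure of the affine space $\{G+HQN:Q\in\mathcal Q\}$ with respect to $\|\cdot\|_{\Phi_i}$. Choose $Q$ with $\|G+HQN-T_0\|_{\Phi_i}\le\delta$. Then
$$h(Q,\Phi_i)^{1/2}\le\sqrt{v_i}+\delta.$$

For the other $j\in\mathcal S$ we have $\Phi_i\in\mathcal F_j$. Orthogonality gives

$$
\|G+HQ_jN-T_0\|_{\Phi_i}\le\|G+HQ_jN\|_{\Phi_i}\le\sqrt{v_j+\delta}.
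$$

By compatibility,
$$\|H(Q-Q_j)N\|_{\Phi_j}=\|H(Q-Q_j)\|_\Psi=\|H(Q-Q_j)N\|_{\Phi_i}\le\sqrt{v_j+\delta}+\delta.$$
The triangle inequality yields $h(Q,\Phi_j)^{1/2}\le2\sqrt{v_j+\delta}+\delta$. For small $\delta$ this proves (P). Example 2 below proves the two negative statements. ∎

Now let $\mathcal F(\gamma)$ be either $\mathcal F_{\rm cor}(\gamma)$ or $\mathcal F_{\rm ind}(\gamma)$. The corresponding value $v(\gamma)$ is the one computed in [1].

**Corollary 1.** For all $\bar\gamma,\epsilon>0$ there is one admissible controller with both of the following properties.

- Under i.i.d. nominal noise, its cost is within $\epsilon$ of the LQG optimum.
- It satisfies $J(\kappa,w)\le4v(\gamma)+\epsilon$ for all $\gamma\in[0,\bar\gamma]$ and all $w\in\mathscr W(\mathcal F(\gamma),0)$.

*Proof.* The function $v$ is nondecreasing. It is right-continuous because the compact sets $\mathcal F(\gamma')$ decrease to $\mathcal F(\gamma)$ as $\gamma'\downarrow\gamma$. Mixing any $\Phi\in\mathcal F(\gamma)$ with the nominal spectrum shows that $v(\sqrt\theta\,\gamma)\ge\theta v(\gamma)$ for $\theta\in[0,1]$. So $v$ is also left-continuous. Apply Theorem 4 to $\mathcal F_1=\mathcal F_{\rm ind}(0)$ and the sets $\mathcal F(\gamma_j)$ on a sufficiently fine grid of $[0,\bar\gamma]$. ∎

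## IX. Examples

**Example 1 (two $H_\infty$ specifications).** Let

$$
y(t)=(W_\pm w)(t)-u(t-1),\qquad z=y/\nu,\qquad W_\pm=(1\mp\tfrac12\zeta^{-1})^{-k}.
$$

This is a prediction problem in the spirit of [14], with $\eta=W_\pm w$.

For a weight $\mu$, choose $Q$ such that $1-\zeta^{-1}Q=\mu_+W_+^{-1}+\mu_-W_-^{-1}$. By convexity, (11) holds with $\Pi_\pm=\mu_\pm$ for every $\nu>1$. So Theorem 3 achieves every gain $\nu>1$ in both channels.

Now apply a unit impulse with $x(0)=0$. Both scenarios give $y(0)=1$, and then $y(1)=\pm k/2-u(0)$. In one of them, $\|y\|^2\ge1+k^2/4$. Every controller that satisfies (17) without the peak term therefore needs $\nu^2\ge1+k^2/4$. This includes every LTI controller that meets both specifications. Hence the advantage over LTI controllers is unbounded, and the peak term cannot be dropped.

**Example 2 (sharpness of the factor 4).** Let $w=(w_1,w_2)$, $y=w_1$ and $z=w_2-u$, and put

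$$
\Sigma_\pm=\begin{pmatrix}1&\pm k\\ \pm k&k^2+1\end{pmatrix},\qquad \Sigma_{\rm nom}=\Sigma_+ .
$$

For either type of Wasserstein set, the controller $u=ky$ gives $v(0)\le1$. The controller $u=0$ gives $v(\gamma)\le(k+1+\gamma)^2$.

Changing the sign of $w_1$ shows that $\Sigma_-\in\mathcal M(2)$. The white spectra with covariances $\Sigma_\pm$ are compatible, and their costs are $\|Q\mp k\|_2^2+1$.

Suppose that an admissible controller has cost at most $c_1v(0)$ at radius 0 and at most $c_2v(2)$ at radius 2. Part 1 of Proposition 1 with $\delta=1$ gives a $Q$ with
$$\|Q-k\|_2\le\sqrt{c_1},\qquad \|Q+k\|_2\le\sqrt{c_2}\,(k+3).$$
Thus $2k\le\sqrt{c_1}+\sqrt{c_2}\,(k+3)$. Letting $k\to\infty$ forces $c_2\ge4$.

An LTI controller with factor $c_1$ at radius 0 has $\|Q\|_2\ge k-\sqrt{c_1}$. Add independent white noise of variance $k^2$ to $w_1$. The resulting law lies in the ball of radius $k$, and for large $k$ its cost is at least $k^2(k-\sqrt{c_1})^2$. Since $v(k)\le(2k+1)^2$, the ratio is unbounded as $k\to\infty$.

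## X. Conclusion

Over all causal controllers, multi-objective DRC reduces exactly to a family of LTI problems indexed by the weights. Two specifications conflict only through disturbances that the controller cannot distinguish. This leads to LMI tests of plant size and to a sharp price for an unknown Wasserstein radius.

The results have three limits. First, the weights range over a simplex of dimension $m-1$, and we claim no complexity bound that is polynomial in $m$. Second, the peak term in (17) prevents a direct small-gain argument, so Theorem 3 concerns disturbance attenuation and not robust stability. Third, the sets in [1] also contain processes that are not ergodic or not uniformly integrable. Remark 2 gives a sufficient condition without ergodicity, but an exact multi-objective characterization for the full sets remains open.

## References

[1] D. Gramlich, S. Yan, C. W. Scherer, and C. Ebenbauer. Distributionally robust LMI synthesis for LTI systems. arXiv:2509.23493, 2025.

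[2] B. Taşkesen, D. A. Iancu, Ç. Koçyiğit, and D. Kuhn. Optimality of linear policies in distributionally robust linear quadratic control. arXiv:2508.11858, 2025.

[3] J. Nylöf, D. Kuhn, J. Lygeros, and G. Ferrari-Trecate. Optimality of affine policies in distributionally robust linear-quadratic control with temporally correlated noise. arXiv:2609.27653, 2026.

[4] J. Hajar, T. Kargin, V. Malik, and B. Hassibi. The distributionally robust infinite-horizon LQR. arXiv:2408.06230, 2024.

[5] A. Martin and G. Belgioioso. The price of distributional robustness in linear quadratic control. arXiv:2609.17113, 2026.

[6] C. Scherer, P. Gahinet, and M. Chilali. Multiobjective output-feedback control via LMI optimization. *IEEE Trans. Automat. Control*, 42(7), 1997.

[7] C. W. Scherer. Multiobjective $H_2/H_\infty$ control. *IEEE Trans. Automat. Control*, 40(6), 1995.

[8] H. Hindi, B. Hassibi, and S. Boyd. Multiobjective $H_2/H_\infty$-optimal control via finite dimensional $Q$-parametrization and linear matrix inequalities. *American Control Conference*, 1998.

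[9] J. G. Owen and G. Zames. Robust $H_\infty$ disturbance minimization by duality. *Systems Control Lett.*, 19, 1992.

[10] A. Megretski. On the order of optimal controllers in the mixed $H_2/H_\infty$ control. *IEEE Conference on Decision and Control*, 1994.

[11] V. Malik, T. Kargin, J. Hajar, and B. Hassibi. Optimal infinite-horizon mixed $H_2/H_\infty$ control. arXiv:2409.20020, 2024.

[12] P. P. Khargonekar and K. R. Poolla. Uniformly optimal control of linear time-invariant plants: Nonlinear time-varying controllers. *Systems Control Lett.*, 6, 1986.

[13] B. Hassibi and T. Kailath. On nonlinear filters for mixed $H^2/H^\infty$ estimation. *American Control Conference*, 1997.

[14] A. C. Singer and M. Feder. Universal linear prediction by model order weighting. *IEEE Trans. Signal Process.*, 47(10), 1999.

[15] M. Simchowitz, K. Singh, and E. Hazan. Improper learning for non-stochastic control. *Conference on Learning Theory*, 2020.

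[16] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.*, 6, 1956.

[17] V. Perchet. Approachability of convex sets in games with partial monitoring. *J. Optim. Theory Appl.*, 149, 2011.

[18] S. Mannor, V. Perchet, and G. Stoltz. Set-valued approachability and online learning with partial monitoring. *J. Mach. Learn. Res.*, 15, 2014.

[19] C. Scherer. Robust controller design by output feedback against uncertain stochastic disturbances. *IFAC Proceedings Volumes*, 33(14), 2000.

[20] C. A. Micchelli and T. J. Rivlin. A survey of optimal recovery. In *Optimal Estimation in Approximation Theory*. Plenum, 1977.

[21] M. Gelbrich. On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. *Math. Nachr.*, 147, 1990.

[22] M. Sion. On general minimax theorems. *Pacific J. Math.*, 8, 1958.

[23] A. Rantzer. On the Kalman–Yakubovich–Popov lemma. *Systems Control Lett.*, 28, 1996.

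[24] P. Gahinet and P. Apkarian. A linear matrix inequality approach to $H_\infty$ control. *Int. J. Robust Nonlinear Control*, 4, 1994.

[25] G. D. Forney. Minimal bases of rational vector spaces, with applications to multivariable linear systems. *SIAM J. Control*, 13, 1975.

## Appendix: Proof of Proposition 1

We prove part 1 with a finite impulse response (FIR) $Q$ that also satisfies

$$
\|Q\|_\Psi^2\le c\operatorname{tr}R_0(\Phi_j)+\delta, \tag{19}
$$

where $c$ depends only on the plant and on $\kappa$.

**Step 1: The controller acts identically in all scenarios.**

Extend $w_j$ to negative times, and start scenario $j$ from

$$
x(0)=\sum_{s<0}(A+L_0C_y)^{-1-s}(B_j+L_0D_{yj})w_j(s).
$$

Then $\eta(t)=(N_jw_j)(t)$ for $t\ge0$. We use the same formula to define $\eta$ for $t<0$. For every $j\in\mathcal S$, this is a stationary zero-mean Gaussian process with spectrum $\Psi$.

Since $v(t)$ is a fixed Borel function of $\eta(0),\dots,\eta(t)$, the law of $(\eta,v)$ does not depend on $j$. Admissibility gives

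$$
\mathbb E\|v\|_T^2\le c\,\big(\mathbb E|x(0)|^2+T\operatorname{tr}R_0(\Phi_j)\big). \tag{20}
$$

**Step 2: Linearization.**

Let $\mathcal G$ be the closed span in $L_2$ of the entries of the process $w_j$, and let $U$ be the unitary time shift on $\mathcal G$. Let $\mathcal H_t\subseteq\mathcal G$ be the closed span of the entries of $\eta(s)$, $s\le t$. Let $\bar v(t)$ be the entrywise projection of $v(t)$ onto $\mathcal H_t$, with $\bar v(t)=0$ for $t<0$.

Elements of $\mathcal G$ orthogonal to $\mathcal H_t$ have zero mean and are independent of $v(t)$. Hence $\bar v(t)$ is also the projection of $v(t)$ onto $\mathcal G$. By (3), the projection of $z(t)$ onto $\mathcal G$ equals
$$(G_jw_j)(t)+(H_j\bar v)(t)$$
up to an error that decays exponentially in $L_2$.

**Step 3: Time averaging.**

Put $a_T=\frac1T\sum_{t<T}U^{-t}\bar v(t)$. Its entries lie in $\mathcal H_0$, and $\mathbb E|a_T|^2\le\frac1T\mathbb E\|v\|_T^2$. Let $H_{j,k}$ be the impulse response of $H_j$.

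Shift the projection of $z(t)$ back to time zero and average over $t<T$. The coefficient $H_{j,k}U^{-k}$ then multiplies the sum defining $a_T$ with at most its last $k$ terms omitted. By (20), these terms have $L_2$ norm $O(\sqrt{k/T})$. Since $H_{j,k}$ decays exponentially, and since projections and averages do not increase the mean square,

$$
\Big\|(G_jw_j)(0)+\sum_{k\ge0}H_{j,k}U^{-k}a_T\Big\|_{L_2}\le\Big(\tfrac1T\mathbb E\|z\|_T^2\Big)^{1/2}+O(T^{-1/2}).
$$

Fix a large $T$, and approximate $a_T$ in $L_2$ by $(Q\eta)(0)$ with $Q$ FIR. This choice depends only on the law of $(\eta,v)$, so one $Q$ serves all $j\in\mathcal S$. With $(Q\eta)(0)$ in place of $a_T$, the left side equals $h_j(Q,\Phi_j)^{1/2}$. This proves (5), and (19) follows from (20).

**Step 4: Ergodic processes.**

Let $\Xi_j=\operatorname{col}(I,N_j)\,\Phi_j\,\operatorname{col}(I,N_j)^*$. Let $\Xi_j^\theta$ be its average over rotations of the circle by angles uniform in $[-\theta,\theta]$. This spectrum has a density, and its lower right block $\Psi^\theta$ does not depend on $j$.

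Let $(w,\eta)$ be stationary, zero-mean and Gaussian with spectrum $\Xi_j^\theta$. The matrix $(-N_j\ \ I)$ annihilates $\Xi_j$ and is Lipschitz on the circle. Hence $\eta-N_jw$ has root mean square $O(\theta)$. Put

$$
w_j=w+N_j^+(\eta-N_jw).
$$

Then $N_jw_j=\eta$, so the spectra of the $w_j$ are compatible. They converge to $\Phi_j$ as $\theta\to0$. They also have densities, so the Gaussian processes $w_j$ are ergodic.

Part 1 with $\delta=\theta^2$, together with (19), gives an FIR $Q'$ with

$$
\|(G_j\ \ H_jQ')\|_{\Xi_j^\theta}\le J_j(\kappa,w_j)^{1/2}+O(\theta),\qquad \|Q'\|_{\Psi^\theta}=O(1).
$$

Let $Q$ be the average of $Q'$ over the same rotations. It is again FIR with real coefficients. Apply Jensen's inequality, and then rotate $G_j$ and $H_j$ along with $Q'$. As $G_j$ and $H_j$ are Lipschitz on the circle,

$$
h_j(Q,\Phi_j)^{1/2}=\|(G_j\ \ H_jQ)\|_{\Xi_j}\le\|(G_j\ \ H_jQ')\|_{\Xi_j^\theta}+O(\theta)\big(1+\|Q'\|_{\Psi^\theta}\big).
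$$

By admissibility, $J_j(\kappa,w_j)$ stays bounded as $\theta\to0$. A sufficiently small $\theta$ therefore gives part 2. ∎
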